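\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=85pt]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Pseudo-effectivity of the tangent bundle of rational surfaces]{Pseudo-effectivity of the tangent bundle of rational surfaces with nef anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
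We classify the smooth projective rational surfaces $S$ with nef anticanonical divisor whose tangent bundle $T_S$ is pseudo-effective. Besides the surfaces of degree at least $4$ and those with a global vector field, there are exactly three. In particular, $T_S$ is pseudo-effective if and only if $\Sym^4T_S$ has a nonzero section. We also compute the algebra of symmetric tensors whenever $T_S$ is not big: it is a polynomial ring in at most two variables. It follows that a rational elliptic surface has pseudo-effective tangent bundle exactly when it has a global vector field.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. For a smooth projective surface $S$, let $\Pi:\PP(T_S)\to S$ be the Grothendieck projectivization of the tangent bundle and $\zeta$ its tautological class. The bundle $T_S$ is called pseudo-effective, or big, when $\zeta$ is so. The section ring of $\zeta$ is the algebra of symmetric tensors (cf.\ \cite{BL})
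\[
R(S)=\bigoplus_{m\ge0}R_m(S),\qquad R_m(S)=H^0(S,\Sym^mT_S).
\]

Jia, Lee, and Zhong \cite{JLZ} classified the non-uniruled surfaces with pseudo-effective tangent bundle. For a del Pezzo surface of degree $d=K_S^2$, H\"oring, Liu, and Shao \cite{HLS22} proved that $T_S$ is pseudo-effective exactly for $d\ge4$ and big exactly for $d\ge5$. For $d=4$, the algebra $R(S)$ is a polynomial ring on two quadratic tensors; see \cite{KL,BEHLV}.

Kim, Kim, and Lee \cite{KKL24} studied bigness for rational surfaces with $-K_S$ nef. They showed that it fails for rational elliptic surfaces, and that in degree $4$ it fails exactly when the $(-2)$-curves form one of the configurations
\begin{equation}\label{five}
\emptyset,\quad A_1,\quad A_2,\quad 2A_1^{(8)},\quad A_3^{(4)},
\end{equation}
where a superscript is the number of $(-1)$-curves. They obtained partial results for $d\le3$. More recently, Kim and Kim \cite{KK26} treated bigness for general blow-ups of ruled surfaces, and Zhang \cite{Zha26} proved that $T_S$ is almost nef for weak del Pezzo surfaces of degree at least $4$.

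The non-bigness results of \cite{KKL24} leave open whether $\zeta$ lies on the boundary of the pseudo-effective cone or outside it. Our main theorem decides this in every degree.

\begin{Thm}\label{main}
Let $S$ be a smooth projective rational surface with $-K_S$ nef, and let $d=K_S^2$. The following are equivalent.
\begin{enumerate}
\item $T_S$ is pseudo-effective.
\item $H^0(S,\Sym^4T_S)\ne0$.
\item Either $d\ge4$, or $H^0(S,T_S)\neq0$, or $S$ is one of the following three surfaces:
\begin{itemize}
\item the minimal resolution $S_{4A_1}$ of the Cayley cubic;
\item the surface $S_{D_4}$ of degree $3$ and type $D_4$ without vector fields;
\item the surface $S_{E_6}$ of degree $2$ and type $E_6$ without vector fields.
\end{itemize}
\end{enumerate}
\end{Thm}

The weak del Pezzo surfaces with a vector field are listed in \cite{CP,MS}. We deduce Theorem~\ref{main} from a description of $R(S)$, which also shows that the exponent $4$ cannot be lowered.

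\begin{Thm}\label{algebra}
Let $S$ and $d$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item $T_S$ is big if $d\ge5$; if $d=4$ and the type is not in \eqref{five}; if $d=3$, there are at least five $(-2)$-curves, and the type is not $A_5$; and if $d=2$ and the type is $E_7$.
\item $R(S)$ is a polynomial ring on two generators, of degrees
\begin{itemize}
\item $(2,2)$ if $d=4$ and the type is $\emptyset$, $A_1$, or $A_2$;
\item $(1,2)$ if $d=4$ and the type is $2A_1^{(8)}$ or $A_3^{(4)}$;
\item $(4,4)$ if $S=S_{4A_1}$.
\end{itemize}
\item For $S_{D_4}$ and $S_{E_6}$, the algebra $R(S)$ is generated by one quadratic tensor.
\item In all other cases, $h^0(S,T_S)\le1$ and $R(S)=\Sym H^0(S,T_S)$, and $T_S$ is pseudo-effective only if $h^0(S,T_S)=1$.
\end{enumerate}
In cases (3) and (4), the class $\zeta$ contains at most one closed positive current.
\end{Thm}

Part (1) is taken from \cite{KKL24}, except for four types that come out of our method. One of them, $E_7$, answers the question at the end of that paper. We also strengthen \cite[Theorem~1.1]{KKL24}.

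\begin{Cor}\label{elliptic}
Let $S$ be a smooth projective rational elliptic surface or, more generally, a smooth projective surface with a birational morphism onto a weak del Pezzo surface of degree $1$. Then $h^0(S,T_S)\le1$ and $R(S)=\Sym H^0(S,T_S)$. Moreover, $T_S$ is pseudo-effective if and only if $H^0(S,T_S)\ne0$.
\end{Cor}

The main idea is to determine all the positive currents in $\zeta$ on a short list of surfaces. Unlike non-bigness, this information decides pseudo-effectivity on the blow-ups. Section~2 collects the general criteria. Section~3 treats surfaces with an action of $\Gm$ or $\Ga$, and Sections~4 and~5 treat degrees $4$ and $3$. The theorems are proved in Section~6.

\section{Preliminaries}

From now on, $S$ is a smooth projective rational surface. A \emph{tensor} is an element of some $R_m(S)$ with $m>0$, viewed as a function on the cotangent bundle $T^*S$. For local coordinates $(x,y)$, we write $p_x,p_y$ for the functions given by $\partial_x,\partial_y$, and put $\theta_x=xp_x$, $\theta_y=yp_y$. Let $D$ be the toric divisor with primitive ray $(\ord_Dx,\ord_Dy)=(a,b)$. A monomial change of coordinates shows that $\sum x^iy^jP_{ij}(\theta_x,\theta_y)$ is regular along $D$ if and only if
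\begin{equation}\label{toric}
(a\theta_x+b\theta_y)^{\max(0,\,-ai-bj)}\quad\text{divides}\quad P_{ij}\quad\text{for all } i,j.
\end{equation}

For pseudo-effective $\zeta$, we write $N_\sigma(\zeta)$ for the negative part of its divisorial Zariski decomposition \cite{Nak04,Bou04}. Its components are the prime divisors in the diminished base locus $\mathbf B_-(\zeta)$ \cite[Section~2]{ELMNP}.

\subsection{Potentials}

A \emph{potential} on $S$ is a plurisubharmonic function $\varphi\not\equiv-\infty$ on $T^*S$ with $\varphi(c\xi)=\varphi(\xi)+\log|c|$ for $c\in\CC$. Up to additive constants, potentials correspond to closed positive currents in $\zeta$. Thus $T_S$ is pseudo-effective if and only if a potential exists. A nonzero $s\in R_m(S)$ gives the potential $\frac1m\log|s|$.

\begin{Def}
The surface $S$ is \emph{rigid} if either it has no potential, or there is an $s\in R_m(S)$ such that every potential is $\frac1m\log|s|$ plus a constant. It is \emph{standard} if it is rigid and $R(S)=\Sym H^0(S,T_S)$.
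\end{Def}

On a rigid surface, any two nonzero tensors have proportional powers. A rational tensor with a regular power is regular, so $R(S)$ is either $\CC$ or $\CC[s]$.

\begin{Lem}\label{blowup}
Let $\pi:S'\to S$ be a birational morphism. Tensors and potentials on $S'$ induce tensors and potentials on $S$, and the induced tensors vanish on $T_p^*S$ for every point $p$ that is blown up. If $S$ is rigid (resp.\ standard), then so is $S'$.
\end{Lem}

\begin{proof}
Holomorphic and plurisubharmonic functions extend across subsets of codimension $2$. The pull-back of any $1$-form near $p$ has a zero over $p$, which gives the vanishing. If $\frac1m\log|s|$ is a potential on $S'$, then $s$ is locally bounded on $T^*S'$, hence regular. This gives the last assertion.
\end{proof}

We say that $S$ is \emph{bounded} if $h^0(S,\Sym^mT_S\otimes\Oo_S(A))$ is bounded in $m$ for every divisor $A$. By semicontinuity, this property passes from the special fiber of a smooth $\Gm$-equivariant family over $\CC$ to the other fibers.

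\begin{Lem}\label{bounded}
A bounded surface is rigid.
\end{Lem}

\begin{proof}
If $\zeta$ is pseudo-effective, then $\kappa_\sigma(\zeta)=0$, so $\zeta\equiv N_\sigma(\zeta)$ by \cite[V.1.12]{Nak04}. By \cite[Section~3]{Bou04}, this divisor is the only positive current in its class, and its components are numerically independent. Hence it has rational coefficients. As $\PP(T_S)$ is rational, a multiple of it is the divisor of a tensor.
\end{proof}

Let $C$ be an elliptic curve with a holomorphic form $\omega\neq0$, and let $r_P$ be meromorphic germs at finitely many points $P$. Consider the $\Ga$-torsor $G\to C$ with fiber coordinate $x-r_P$ near $P$ and $x$ elsewhere. It is nontrivial when $\sum_P\operatorname{Res}_P(r_P\omega)\ne0$.

\begin{Lem}\label{Liouville}
Suppose that $G$ is nontrivial, and let $g:G\dashrightarrow T^*S$ be a rational map defined outside a finite set. Then $\varphi\circ g$ is constant, possibly $-\infty$, for every potential $\varphi$.
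\end{Lem}

\begin{proof}
Adding a section $C_\infty$ to $G$ gives the ruled surface of the nonsplit extension of $\Oo_C$ by itself. By \cite[Example~1.7]{DPS94}, the only closed positive current in the class of $C_\infty$ is $[C_\infty]$. If $\varphi\circ g\not\equiv-\infty$, it is plurisubharmonic on $G$ with at most logarithmic growth along $C_\infty$. So $dd^c(\varphi\circ g)+k[C_\infty]$ is positive for large $k$, and therefore equals $k[C_\infty]$. Thus $\varphi\circ g$ is pluriharmonic on a compact surface.
\end{proof}

\subsection{Conic bundles}

Let $f:S\to\PP^1$ be a fibration with general fiber $F\cong\PP^1$. The conormal directions of the fibers sweep out a prime divisor, the total dual VMRT
\[
Y_f\sim\zeta+\Pi^*(K_S+2F-D_f),\qquad D_f=\sum_b\bigl(f^*b-(f^*b)_{\rm red}\bigr);
\]
see \cite[Section~2]{KKL24}. It is covered by lifts $\ell_f$ of the fibers, and $\zeta\cdot\ell_f=0$.

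\begin{Lem}\label{delta}
Suppose that each singular fiber $f^*b$ is a chain with multiplicities $(1,1)$, $(1,1,1)$, or $(1,2,1)$. Let $N_b$ be the sum of the multiplicities, and put $\delta(f)=2-\sum_b(1-1/N_b)$.
\begin{enumerate}
\item The restriction of $s\in R_m(S)$ to $Y_f$ is a section $s(df)$ of $T_{\PP^1}^{\otimes m}$ that vanishes at $b$ to order at least $m(1-1/N_b)$.
\item If $\delta(f)<0$ and $T_S$ is pseudo-effective, then $Y_f$ is a component of $N_\sigma(\zeta)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $A$ with $\zeta+\Pi^*A$ ample, and let $s$ be a section of $\Sym^mT_S\otimes\Oo_S(kA)$ with $k\ge0$. Near $f^*b$ the surface is toric, with coordinates $(t,z)$ such that $f=t$, and we may take $A$ toric there. Write $s=\sum t^iz^jP_{ij}(\theta_t,\theta_z)$, so that $s(dt)=t^m\sum t^iz^jP_{ij}(1,0)$.

Suppose that $P_{ij}(1,0)\ne0$. Applying \eqref{toric} to the two horizontal divisors gives $j=O(k)$. The components of the fiber have pairwise coprime linear forms, so applying it to them gives $m\ge-iN_b-O(k)$. Hence $s(df)$, a section of $kA+2mF$, vanishes on $(m(1-1/N_b)-O(k))f^*b$. For $k=0$ this is (1).

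If $s(df)\neq0$, it follows that $kA+(m\delta(f)+O(k))F$ is pseudo-effective. For $\delta(f)<0$ this is impossible once $m/k$ is large. So $Y_f\subset\mathbf B_-(\zeta)$.
\end{proof}

The next lemma combines the criterion \cite[Lemma~2.3]{KKL24} with the use of $N_\sigma$ in \cite{HLS22}.

\begin{Lem}\label{affine}
Let $f_i$ be two or three conic bundles, with divisors $Y_i$ and curves $\ell_i$, such that
\[
(Y_i\cdot\ell_j)=\begin{pmatrix}-2&2\\2&-2\end{pmatrix}\quad\text{or}\quad
\begin{pmatrix}-2&0&2\\0&-2&2\\1&1&-2\end{pmatrix}.
\]
Put $W=Y_1+Y_2$ or $W=Y_1+Y_2+2Y_3$, respectively. Assume that $W\sim n\zeta+\Pi^*D$ with $D$ effective.
\begin{enumerate}
\item If $D=0$, so that $W=\dv\Phi$ for a tensor $\Phi$, then every tensor vanishing on some $Y_i$ is divisible by $\Phi$.
\item If $D\ne0$ and some $f_i$ is as in Lemma~\ref{delta} with $\delta(f_i)<0$, then $T_S$ is not pseudo-effective.
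\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $m\zeta\equiv\sum c_iY_i+\xi$ with $\xi\cdot\ell_j\ge0$ for all $j$. Each row of the matrix sums to zero, so $\xi\cdot\ell_j=0$ for all $j$. Hence $\sum c_iY_i=cW$ for some $c$. This proves (1).

For (2), assume that $\zeta$ is pseudo-effective, and let $c_i$ be the coefficient of $Y_i$ in $N_\sigma(\zeta)$. Then $\xi=\zeta-\sum c_iY_i$ is pseudo-effective and $\mathbf B_-(\xi)$ contains no $Y_j$, so the above applies. We have $c>0$ by Lemma~\ref{delta}. The relation $(1-cn)\zeta\equiv\xi+c\,\Pi^*D$ now forces $1-cn>0$. It then shows that no $Y_i$ lies in $\mathbf B_-(\zeta)$, a contradiction.
\end{proof}

\begin{Rmk}\label{classification}
We call $(-1)$-curves \emph{lines}. We use the following facts from the classification of weak del Pezzo surfaces \cite{Dol12,BW79,Ye02,CP,MS}.
\begin{itemize}
\item In degree $3$, the type determines the configuration of all negative curves.
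\item The types $2A_1^{(8)}$ ($d=4$) and $2A_2$ ($d=3$) depend on one cross-ratio.
\item The types $D_4$ ($d=3$), $E_6$ ($d=2$), and $E_8$ ($d=1$) consist of two surfaces each, exactly one of which has a vector field. The other is denoted by $S_{D_4}$, $S_{E_6}$, or $S_{E_8}$.
\item The other types in Section~3, and the types $A_2$ ($d=4$) and $4A_1$ ($d=3$), consist of one surface each.
\item For the types in \eqref{five}, $h^0(S,T_S)=0,0,0,1,1$, respectively.
\end{itemize}
\end{Rmk}

\section{Surfaces with a vector field}

\subsection{Multiplicative actions}

Let $\Gm$ act on the fibers of $\FF_2\to\PP^1$, fixing the negative section $E$ and a disjoint section $E'$. Choose points $b_1,\dots,b_r$ with finite coordinate $t$ on the base, and a fiber coordinate $z$ with divisor $E'-E-2F_{b_1}$. We blow up fixed points over the $b_i$, away from $E$. For a curve $v$ over $b_i$, put $m_v=\ord_v(t-b_i)$ and $l_v=\ord_vz$. Its \emph{slope} $\sigma_v$ is $l_v/m_v$ if $i>1$, and $l_v/m_v+2$ if $i=1$. Thus $m_v$ is the denominator of $\sigma_v$. We use the chains with slopes
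\[
c_n=\bigl(0,\tfrac12,\tfrac23,\dots,\tfrac{n-1}n,1\bigr),\qquad c_*=(0,1,2),
\]
whose self-intersections are $(-2,\dots,-2,-1,-n)$ and $(-1,-2,-1)$. If $E'$ becomes a $(-1)$-curve, we contract it. We may then contract the last curve of a chain $c_2$, and after that the last curve of a chain $c_3$. The shortened chains are denoted by $c_2'$ and $c_3'$.

Every negative curve on the resulting surface $S$ is invariant, so its degree and type can be read off from the chains. This gives the table below, whose last column is used in the proof of Proposition~\ref{Gm}. For $r=4$, the cross-ratio of the $b_i$ is the one in Remark~\ref{classification}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
d&\text{type}&\text{chains}&\text{slopes of the curves in }I\\\hline
4&2A_1^{(8)}&c_1,c_1,c_1,c_1&\{0,1\},\{0,1\},\{0,1\},\{0,1\}\\
3&2A_2&c_2,c_1,c_1,c_1&\{\frac12\},\{0,1\},\{0,1\},\{0,1\}\\
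3&D_4&c_2,c_2,c_2&\{\frac12,1\},\{\frac12,1\},\{\frac12,1\}\\
2&2A_3+A_1&c_*,c_2,c_2&\{0,2\},\{0,\frac12,1\},\{0,\frac12,1\}\\
2&A_5+A_2&c_1,c_3,c_3&\{0,1\},\{\frac23,1\},\{\frac23,1\}\\
2&E_6&c_2',c_3,c_3&\{\frac12\},\{\frac23,1\},\{\frac23,1\}\\
2&D_6+A_1&c_2',c_2,c_4&\{0,\frac12\},\{\frac12,1\},\{\frac34,1\}\\
1&E_8&c_2',c_3',c_5&\{\frac12\},\{\frac23\},\{\frac45,1\}\\\hline
&&&(\tau_1,\tau_2,\tau_3)\\\hline
3&2A_2+A_1&c_1,c_*,c_2&(-4,-2,-2)\\
3&A_4+A_1&c_1,c_2,c_3&(-\frac32,-\frac12,0)\\
3&D_5&c_2',c_2,c_3&(-\frac13,0,\frac13)\\
2&E_7&c_2',c_3',c_4&(\frac1{14},\frac37,\frac9{14})
\end{array}
\]

\begin{Prop}\label{Gm}
In the first row, $\kappa(\zeta)\le1$. In the next seven rows, $S$ is bounded and standard. In the last four rows, $T_S$ is big.
\end{Prop}

\begin{proof}
\emph{Step 1: reduction to a surface.} Let $\mu=\theta_z$ and $V=\{\mu=1\}\subset T^*S$. Then $V\cong\PP(T_S)\setminus\dv\mu$, and $V$ has no points over the fixed locus. Over $S^\circ=(\PP^1\setminus\{b_i\})\times\Gm$, its points are the covectors $dz/z+\xi\,dt$. Near a general point of $v$ there are coordinates $(n,y)$ with $t-b_i=n^{m_v}$ and $z=n^{l_v}y$. In them, $V$ has coordinates $n$, $y$, and
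\[
p_n=\frac{l_v+m_v(t-b_i)\xi}{n}.
\]
So the divisor of $V$ over $v$ induces on $\CC(t,\xi)$ the monomial valuation with weights $m_v$ and $1$ on $t-b_i$ and $(t-b_i)\xi+l_v/m_v$.

Compactify the total space of $\Omega_{\PP^1}(\sum b_i)$ by a section $C_\infty$, so that $C_\infty^2=2-r$, and let $F$ be the fiber class. For each $v$ over $b_i$, blow up the point of the fiber with residue $-l_v/m_v$. Do this $m_v$ times in all, following the strict transform of the fiber. The last exceptional curve gives the valuation above. Call the resulting surface $Z$, and let $e_v$ be the sum of the total transforms of the $m_v$ exceptional curves, so that $e_v^2=-m_v$. Let $F_i$ be the strict transform of the fiber over $b_i$, and put
\[
B=C_\infty+\sum F_i,\qquad L=\sum_v\frac{l_v}{m_v}e_v-2F_1\equiv\sum_v\sigma_ve_v-2F .
\]
A function $z^wg(t,\xi)$ is regular over $v$ if and only if the valuation of $g$ is at least $-wl_v$. This bound implies the corresponding bounds along the other components of $e_v$. Hence, rounding divisors down,
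\begin{equation}\label{weights}
\Oo(V)=\bigoplus_{w\in\mathbb Z}z^wH^0(Z\setminus B,wL).
\end{equation}
Every divisor $A$ is trivial on $S^\circ$. So there is likewise a constant $c$, independent of $m$, such that division by $\mu^m$ gives an inclusion
\begin{equation}\label{twisted}
H^0(S,\Sym^mT_S\otimes\Oo_S(A))\subset\bigoplus_{w}z^wH^0\Bigl(Z\setminus B,\,wL+c\sum e_v\Bigr).
\end{equation}

\emph{Step 2: the last four rows.} Put $k=2-\sum\tau_i$, and $\tau_v=\tau_i$ for $v$ over $b_i$. Then
\[
-L+kC_\infty-\sum\tau_iF_i\equiv k(C_\infty+F)-\sum(\sigma_v-\tau_v)e_v .
\]
Here $C_\infty+F$ is nef of square $1$. The number $k^2-\sum m_v\max(\sigma_v-\tau_v,0)^2$ equals $\frac92,\frac16,\frac16,\frac1{84}$, respectively, so the displayed class is big. By \eqref{weights}, $\Oo(V)$ has transcendence degree $3$. Thus $\zeta$ is big.

\emph{Step 3: the first eight rows.} We claim that neither $L$ nor $-L$ becomes pseudo-effective after adding a real divisor supported on $B$. By push-forward, it suffices to prove this on the surface $Z_I$ obtained by using only the curves $v\in I$. We keep the notation, and put $N_i=-F_i^2$, the sum of the $m_v$ for $v\in I$ over $b_i$.

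We first find on $Z_I$ a connected effective divisor $\alpha$, with support containing $B$, that is orthogonal to $L$ and to each of its own components. Except for $D_6+A_1$, take $\alpha=C_\infty+\sum F_i/N_i$. The required equalities are
\[
\sum_i\frac1{N_i}=r-2,\qquad \sum_i\frac1{N_i}\sum_{v\in I\text{ over }b_i}m_v\sigma_v=2,
\]
and they hold by the table.

For $D_6+A_1$, let $v_1$ have slope $\frac12$ over $b_1$, and let $v_2$ have slope $1$ over $b_2$. Let $\Gamma$ be the strict transform of the member of $|C_\infty+F|$ through the two corresponding points. By the residue theorem, it meets $F_3$ at the point of slope $\frac12$, which is not blown up. Let $\Gamma'$ be the $(-2)$-curve in $e_{v_1}$. Then
\[
\alpha=3C_\infty+F_1+F_2+F_3+2\Gamma+\Gamma'\equiv5(C_\infty+F)-\sum_{v\in I}e_v-e_{v_1}-2e_{v_2}
\]
is orthogonal to its components, and $L\cdot\alpha=2+4+4-10=0$.

In every case, $I$ contains two curves $v,v'$ over $b_r$. The class $e_v/m_v-e_{v'}/m_{v'}$ is orthogonal to the components of $\alpha$ but not to $L$. So $L$ is not in the span of these components.

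Next, $L\cdot C=0$ for every irreducible curve $C$ disjoint from $B$. This is clear if $C$ is exceptional. Otherwise it is the residue theorem for the tautological $1$-form on the normalization of $C$, whose residues add up to $-\sum(l_v/m_v)\,e_v\cdot C$.

By Zariski's lemma, we can add to $L$ a combination of components of $\alpha$ and obtain a class $L'$ orthogonal to all of them. If the claim fails, then $M=\pm L'+k\alpha$ is pseudo-effective for one sign and for large $k$. Since $\alpha$ is nef and $M\cdot\alpha=0$, each component of the negative part of $M$ is contained in $\alpha$ or disjoint from it. The class $M$ is orthogonal to all such curves, so its negative part is zero. Thus $M$ is nef, and it is proportional to $\alpha$ by the Hodge index theorem. This puts $L$ in the span of the components of $\alpha$, a contradiction.

\emph{Step 4: conclusion.} In the first row, $Z=Z_I$ and only $w=0$ occurs in \eqref{weights}. Since $\alpha$ is nef of square zero with support $B$, we get $\kappa(\zeta)\le1$.

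In the next seven rows, $B$ is negative definite on $Z$, since we have blown up further points of the semidefinite or definite configuration $B\subset Z_I$. Hence each summand in \eqref{twisted} is finite-dimensional. It can be nonzero only if the projection of $wL+c\sum e_v$ orthogonal to the components of $B$ is pseudo-effective. By Step~3 and the closedness of the pseudo-effective cone, this happens for finitely many $w$. So $S$ is bounded. It is then rigid, and standard because it has a vector field.
\end{proof}

\subsection{Additive actions}

Let $(q,x)$ be coordinates on $\PP^1\times\PP^1$, and put $\mu=p_x$. We consider two modifications over $q=0$.
\begin{itemize}
\item[(I)] Blow up $(0,\infty)$, and then the point $qx=1$ of the exceptional curve. Along the last curve we have the chart $(q,\,x-1/q)$.
\item[(II)] Blow up $(0,\infty)$, then the node of the fiber, and then the point $qx^2=1$ of the second exceptional curve. Along the last curve we have the chart $(n,\,x-1/n)$, where $q=n^2$.
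\end{itemize}
We modify the fiber over $q=\infty$ in the same way, using $1/q$. The field $\mu$ lifts, and it is the derivative in the second coordinate in each chart. The choices (I,I), (I,II), and (II,II) give the surfaces of types $A_3^{(4)}$ ($d=4$), $A_5$ ($d=3$), and $A_7$ ($d=2$). On the first one, $\mu$ has no zeros outside the $(-2)$-curves.

\begin{Prop}\label{Ga}
For these three surfaces, a dense open subset of $T^*S$ is covered by an algebraic family of surfaces, on each of which every potential is constant. The surfaces of types $A_5$ and $A_7$ are standard.
\end{Prop}

\begin{proof}
Write the points of $V=\{\mu=1\}$ as $dx+\theta\,dq/q$, and put
\[
h=\theta^2-g_0(q,\theta)-g_\infty(1/q,-\theta),
\]
where $g(q,\theta)$ is $\theta/q$ for (I) and $1/(4q)$ for (II). For general $c$, the equation $h=c$ defines an elliptic curve $C$, a double cover of the $q$-line. It carries the holomorphic form $\omega=dq/(q\,\partial_\theta h)$. Over $q\ne0,\infty$, the level set of $h$ in $V$ is the trivial $\Ga$-torsor over $C$, with coordinate $x$.

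In each chart over $q=0$, let $p$ be dual to the first coordinate. For (I), we have $\theta=qp$ in the chart $(q,x)$, and $\theta=1/q+qp$ in the chart $(q,x-1/q)$. For (II), we have $\theta=1/(2n)+np/2$ in the chart $(n,x-1/n)$. In each of these charts, $h$ is regular and restricts over $q=0$ to a nonconstant affine function of $p$. So they supply the fibers over the two points, respectively the one point, of $C$ over $q=0$. The same holds over $q=\infty$.

We obtain a torsor $G\to C$ mapping to $V$, with polar parts $1/q$ for (I) and $1/n$ for (II). Their residues against $\omega$ are $1$ and $2$. The residues over $q=\infty$ are also $1$ and $2$, since the expression for $\omega$ is invariant under $(q,\theta)\mapsto(1/q,-\theta)$. Thus $G$ is nontrivial. Lemma~\ref{Liouville} and scaling give the first assertion.

Hence a potential $\varphi$ is given on the general level sets by $\psi(h)$, where $\psi$ is subharmonic outside a finite subset of $\PP^1$. If (II) occurs, then $h$ has a pole in the chart $(q,x)$ or $(1/q,x)$, so $h$ takes every value in $\PP^1$ on $V$. Then $\psi$ is locally bounded above everywhere, and so it is constant. This means that $\varphi-\log|\mu|$ is constant.
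\end{proof}

\section{Weak del Pezzo surfaces of degree $4$}

The anticanonical model of a surface $S$ of degree $4$ is the base locus of a pencil of quadrics $Q\subset\PP^4$. As in \cite{BEHLV}, restricting $Q$ to the tangent planes gives a section $\Phi_Q$ of $\Sym^2\Omega_S(-2K_S)=\Sym^2T_S$. It is nonzero for smooth $Q$, since such a quadric contains no plane.

\begin{Prop}\label{quartic}
Theorem~\ref{algebra}(2) holds for the types in \eqref{five}.
\end{Prop}

\begin{proof}
The Segre symbols are $[11111]$, $[2111]$, $[311]$, $[(11)111]$, and $[(21)11]$; see \cite[Section~8.6]{Dol12}. Each has at least two simple roots. A simple root gives a quadric $Q$ of rank $4$, and projection from its vertex is a double cover of $\PP^1\times\PP^1$. For these symbols the branch curve contains no ruling. So we get two conic bundles $f,f'$ with reduced fibers and $F+F'=-K_S$, and $\dv\Phi_Q=Y_f+Y_{f'}$. Therefore the $\Phi_Q$ form a pencil $\langle\Phi_1,\Phi_2\rangle$ without fixed components. Its general member is irreducible: otherwise it would be composed with a pencil in $|\zeta|$, whereas $h^0(S,T_S)\le1$.

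We have $\kappa(\zeta)\le1$ in all five cases. For $\emptyset$, see \cite{KL,BEHLV}. For $2A_1^{(8)}$ and $A_3^{(4)}$, use Propositions~\ref{Gm} and~\ref{Ga}. For $A_2$, use Lemma~\ref{A2} below. A surface of type $A_1$ is the blow-up of $\FF_2$ at four points in distinct fibers, off the negative section. Scaling the fibers degenerates it isotrivially to the type $2A_1^{(8)}$, and semicontinuity applies.

Now let $s\in R_m(S)$. Then $s^2/\Phi_2^m$ is algebraic over $\CC(\Phi_1/\Phi_2)$, so it lies in this field by irreducibility. As there are no fixed components, $s^2$ is a product of members of the pencil. A member that occurs to an odd power is the square of a vector field. The values of $h^0(S,T_S)$ in Remark~\ref{classification} now give the result.
\end{proof}

\begin{Lem}\label{A2}
The first assertion of Proposition~\ref{Ga} also holds for the surface of degree $4$ and type $A_2$.
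\end{Lem}

\begin{proof}
This surface is the blow-up of $\PP^1\times\PP^1$ at $(x,y)=(\infty,\pm1),(\pm1,\infty)$. We use the classical integrals attached to confocal conics,
\[
h_1=p_xp_y,\qquad h_2=J^2-p_x^2-p_y^2,\qquad\text{where } J=\theta_x-\theta_y .
\]
For general $c_1,c_2$, the equations $h_i=c_i$ in $(p_x,p_y,J)$ define an elliptic curve $C$ with four points removed, two over $p_x=0$ and two over $p_y=0$. Over the affine plane, the level set is a $\Ga$-torsor over this affine curve. Both $x/p_y$ and $y/p_x=x/p_y-J/c_1$ are fiber coordinates.

Along the exceptional curve over $(\infty,\pm1)$, use the coordinates $n=1/x$ and $w=x(y\mp1)$. On $n=0$, the level set is given by $wp_w^2=c_1$ and $\pm2p_np_w=c_2$. Since $x/p_y=1/p_w$ and $p_x=c_1n/p_w$, these two curves supply the fibers over $p_x=0$, each with one point removed. The fibers over $p_y=0$ are supplied symmetrically, with coordinate $y/p_x$.

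The resulting torsor has polar part $J/c_1$ at the two points over $p_y=0$. Both residues against $\omega=dp_y/(p_yJ)$ equal $1/c_1$. So Lemma~\ref{Liouville} applies.
\end{proof}

\begin{Lem}\label{quarticblowup}
Let $S$ have degree $4$ and type $A_2$ or $A_3^{(4)}$, and let $S'$ be its blow-up at a point $p$ outside the $(-2)$-curves. Then $T_{S'}$ is not pseudo-effective.
\end{Lem}

\begin{proof}
Let $E$ be the exceptional curve. We first show that every $\Phi_Q$ has a pole along $E$. Suppose that one does not. Choose affine coordinates $(x,y,z_1,z_2)$ centered at $p$, such that the tangent plane is $z_1=z_2=0$ and $Q$ has linear part $z_1$. Since $\Phi_Q$ vanishes at $p$, we can write $Q=z_1w+z_2l$, where $w$ is affine with $w(p)=1$ and $l$ is linear in $x,y,z_2$.

On $S$, the function $z_1$ vanishes to order at least $3$. The function $z_2$ has a nonzero quadratic term $g(x,y)$, as the tangent plane is not contained in the surface. So $\Phi_Q=dz_1dw+dz_2dl$ has leading term $dg\,dl(x,y,0)$. Regularity on $S'$ means that this quadratic differential vanishes to order $2$ along $E$. Evaluating it on the radial direction gives $l(x,y,0)=0$. Thus $Q=z_1w+\beta z_2^2$ with $\beta\ne0$, and
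\[
\Phi_Q=\frac{(z_1dw-w\,dz_1)^2}{4\beta z_2^2}.
\]
Then $\Phi_Q$ is the square of a vector field vanishing at $p$, and there is no such field.

Now let $\varphi$ be a potential on $S'$, viewed on $S$. The $\Phi_i$ are constant on the surfaces given by Proposition~\ref{Ga} or Lemma~\ref{A2}. Hence these surfaces are dense in the general members of the pencil, after projection to $\PP(T_S)$. We can therefore write
\[
\varphi=\tfrac12\log|\Phi_2|+\psi(\tau),\qquad \tau=\Phi_1/\Phi_2 .
\]
Since $\varphi$ is locally bounded above and the pencil has no fixed components, $\psi$ extends to a subharmonic function on $\CC$ with $\psi\le\frac12\log|\tau|+O(1)$ at infinity. In particular, its Lelong numbers are at most $\frac12$.

Let $k_i>0$ be the pole order of $\Phi_i$ along $E=\{n=0\}$. Near a general point of $\Pi^{-1}(E)$ we have $\psi(\tau)\le\frac{k_2}2\log|n|+O(1)$. If $\tau$ is nonconstant on $\Pi^{-1}(E)$, then $\psi=-\infty$ on an open set, which is absurd. Otherwise we may choose the basis so that $k_1<k_2$. The Lelong number of $\psi$ at $0$ is then at least $k_2/(2(k_2-k_1))>\frac12$, a contradiction.
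\end{proof}

\section{Weak del Pezzo surfaces of degree $3$}

\begin{Prop}\label{cubic}
Let $S$ have degree $3$ and at most four $(-2)$-curves. Then $S$ is standard, unless it is $S_{4A_1}$ or $S_{D_4}$. In all cases, the blow-up of $S$ at a point outside the $(-2)$-curves is standard.
\end{Prop}

\begin{proof}
The type $2A_2$ and the $D_4$ surface with a vector field are in Proposition~\ref{Gm}. The two exceptions are treated in Lemmas~\ref{Cayley} and~\ref{D4}. By Lemma~\ref{blowup}, it suffices to show that $T_S$ is not pseudo-effective for the remaining types. For $\emptyset$ this is in \cite{HLS22}.

The quartic surface of type $A_2$ has four lines that meet the $(-2)$-curves and four that do not. Blowing up a point on none, one, or two of its lines gives the types $A_2$, $A_2+A_1$, $A_3$, $A_2+2A_1$, and $A_3+A_1$. Blowing up a point on a line of $A_3^{(4)}$ gives $A_4$. By Remark~\ref{classification}, all cubic surfaces of these six types arise in this way, so Lemma~\ref{quarticblowup} applies.

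It remains to treat $kA_1$ for $k=1,2,3$. Such a surface is the blow-up of a quartic surface $X$ of type $A_1$ at a point $p$ lying on $k-1$ lines, none of which meets the $(-2)$-curve. The conic classes on $X$ orthogonal to the $(-2)$-curve come in pairs with $F+F'=-K_X$. Each has singular fibers $(1,1)$, $(1,1)$, and $(1,1,1)$. We can choose the pair so that $F$ meets every line through $p$; if there are two such lines, let $F'$ be their sum. Then $p$ lies on a smooth member of $|F|$. On $S$ we get
\[
\delta(f)=2-\tfrac32-\tfrac23<0,\qquad Y_f+Y_{f'}\sim2\zeta+c\,\Pi^*E,\quad c\in\{1,2\},
\]
where $E$ is the exceptional curve. Since $F\cdot F'=2$, Lemma~\ref{affine}(2) applies.
\end{proof}

\begin{Lem}\label{Cayley}
The algebra $R(S_{4A_1})$ is a polynomial ring on two tensors of degree $4$. The blow-up of $S_{4A_1}$ at a point $p$ outside the $(-2)$-curves has no potential.
\end{Lem}

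\begin{proof}
The surface is the blow-up of $\PP^2$ at the six vertices of a complete quadrilateral. We use the conic bundles of \cite[Lemma~6.6]{KKL24}. Let $p_1,p_2$ be one of the three pairs of opposite vertices. Let $f_1,f_2$ be given by the lines through $p_1,p_2$, and $f_3$ by the conics through the other four vertices. The fibers of $f_1$ and $f_2$ are reduced. The singular fibers of $f_3$ are $(1,1)$, $(1,2,1)$, and $(1,2,1)$, with double curves $E_1$ and $E_2$. With $H$ the class of a line in $\PP^2$, we get
\[
Y_i\sim\zeta+\Pi^*\Bigl(-H-2E_i+\sum_{j=1}^6E_j\Bigr)\quad(i=1,2),\qquad Y_3\sim\zeta+\Pi^*\Bigl(H-\sum_{j=3}^6E_j\Bigr).
\]
These give the second matrix of Lemma~\ref{affine}, and $W\sim4\zeta$. Write $W=\dv\Phi_1$, and define $\Phi_2$ in the same way from another pair. The two divisors have no common component.

For $s\in R_m$, the section $s(df_3)$ of $\Oo_{\PP^1}(2m)$ has zeros of orders at least $m/2$, $3m/4$, and $3m/4$. So it vanishes unless $4\mid m$, in which case it is a multiple of $\Phi_2^{m/4}(df_3)$. Lemma~\ref{affine}(1) and induction on $m$ give $R=\CC[\Phi_1,\Phi_2]$.

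For the blow-up, choose the pair so that $p\notin E_1\cup E_2$. Then $p$ is not a node of a fiber of $f_1$ or $f_2$, so $W\sim4\zeta+c\,\Pi^*E$ with $c\in\{2,4\}$. The numbers $N_b$ for $f_3$ become $(2,2,4,4)$, $(3,4,4)$, or $(4,4,4)$. Thus $\delta(f_3)<0$, and Lemma~\ref{affine}(2) applies.
\end{proof}

\begin{Lem}\label{D4}
The surface $S_{D_4}$ is rigid, and $R(S_{D_4})$ is generated by a quadratic tensor. Its blow-up at a point outside the $(-2)$-curves has no potential.
\end{Lem}

\begin{proof}
On each of the lines $x=0$, $y=0$, and $x+y=a$ in $\PP^2$, blow up two consecutive points at infinity. This gives a family $S_a$ of type $D_4$. The surface $S_0$ has a vector field, so it is bounded by Proposition~\ref{Gm}. Hence $S_1$ is bounded, and therefore rigid. Put
\[
\Phi=(\theta_x+\theta_y)^2-2(p_x-p_y)(\theta_x-\theta_y)-p_xp_y .
\]
This tensor is regular on $\PP^2$. With $z=1-x-y$, it is determined by
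\[
\Phi(dx)=x^2-2x,\qquad\Phi(dy)=y^2-2y,\qquad\Phi(dz)=z^2-2z,
\]
so it is symmetric in the three lines. The exceptional curves on $x=0$ have rays $(0,-1)$ and $(1,-1)$, and $\Phi$ is regular along them by \eqref{toric}. Thus $\Phi\in R_2(S_1)$. It is not a square at the origin, so $R(S_1)=\CC[\Phi]$ and $S_1=S_{D_4}$.

The three displayed functions have no common zero. In the chart $(n,w)=(1/y,xy)$, the coefficient of $p_np_w$ in $\Phi$ equals $-2$ along $n=0$. So $\Phi$ vanishes on $T_p^*S_1$ for no point $p$ outside the $(-2)$-curves. Lemma~\ref{blowup} gives the last assertion.
\end{proof}

\section{Surfaces of degree $\le2$}

\begin{proof}[{\bf Proof of Theorem~\ref{algebra}}]
Part (1) follows from Proposition~\ref{Gm} and \cite{KKL24}. The latter proves bigness in the stated cases with $d\ge4$, and for the cubic types $A_3+2A_1$, $A_5+A_1$, $E_6$, and $3A_2$ (Theorems~1.2 and~1.3, and Proposition~6.7). Part (2) is Proposition~\ref{quartic} and Lemma~\ref{Cayley}. Part (3), with rigidity, is Lemma~\ref{D4} and Lemma~\ref{E6} below. It remains to show that every other surface is standard. For $d=3$, this follows from Propositions~\ref{cubic} and~\ref{Ga}.

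Let $d\in\{1,2\}$, and let $\Delta$ be the root system generated by the $(-2)$-curves. A class $\varepsilon$ with $\varepsilon^2=K_S\cdot\varepsilon=-1$ is conjugate, under the Weyl group of $\Delta$, to one that is nonnegative on all $(-2)$-curves. Such a class is a line \cite[Section~8.2]{Dol12}. Contracting it gives a weak del Pezzo surface of degree $d+1$ and type $\Delta\cap\varepsilon^\perp$, and the center lies on no $(-2)$-curve.

Suppose that $d=2$, and let $H,e_1,\dots,e_7$ be a standard basis of the Picard lattice. Any two orthogonal roots are conjugate under $W(E_7)$ to $e_1-e_2$ and $e_3-e_4$, and $\varepsilon=H-e_1-e_3$ is orthogonal to neither. So a suitable contraction lowers the rank of a nonempty $\Delta$, and lowers it by at least $2$ if $\Delta$ is reducible. By Proposition~\ref{cubic}, $S$ is standard unless $\Delta$ is irreducible of rank $6$ or has rank $7$. Apart from $E_7$, this leaves the following types \cite{Ye02}.
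\begin{itemize}
\item For $A_6=\langle e_i-e_j\rangle$ and $D_6=(e_1-e_2)^\perp$, the class $\varepsilon=e_7$ gives the cubic surface of type $A_5$, which is standard.
\item The surface of type $D_4+3A_1$ is a blow-up of a cubic surface of type $D_4$, at the common point of three lines.
\item The types $A_7$, $D_6+A_1$, $A_5+A_2$, $2A_3+A_1$, and the $E_6$ surface with a vector field are in Propositions~\ref{Ga} and~\ref{Gm}.
\end{itemize}
So every surface of degree $2$ is standard, except for $S_{E_6}$ and the type $E_7$.

Suppose that $d=1$. By Lemmas~\ref{blowup} and~\ref{E6}, $S$ is standard unless every contraction of a line has type $E_7$. In that case $\Delta$ is $E_7$, $E_7+A_1$, or $E_8$. The first two are excluded by choosing $\varepsilon$ not orthogonal to $E_7$. The two surfaces of type $E_8$ are standard by Proposition~\ref{Gm} and Lemma~\ref{E8} below.

Finally, if $d=0$, contracting a $(-1)$-curve gives a weak del Pezzo surface of degree $1$, and Lemma~\ref{blowup} applies.
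\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main} and Corollary~\ref{elliptic}}]
A weak del Pezzo surface of degree at least $4$ is dominated by one of degree $4$, so it carries a nonzero tensor $\Phi_Q$. Together with Theorem~\ref{algebra}, this gives (3)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) is clear. The surfaces of degree at most $3$ in Theorem~\ref{algebra}(1) all have vector fields \cite{CP,MS}, so Theorem~\ref{algebra} also gives (1)$\Rightarrow$(3).

The relatively minimal model of a rational elliptic surface has $-K$ nef and $K^2=0$, so it dominates a weak del Pezzo surface of degree $1$. All of these are standard. The corollary follows from Lemma~\ref{blowup}.
\end{proof}

\begin{Lem}\label{E6}
The assertions of Lemma~\ref{D4} also hold for $S_{E_6}$.
\end{Lem}

\begin{proof}
The surfaces of type $E_6$ are the minimal resolutions $S_a$ of $y^2=(x^2+at^2)^2+ut^3$ in $\PP(1,1,1,2)$. View $\FF_2$ as a compactification of the $(x,y)$-plane. Then $S_a$ is obtained by blowing up three consecutive points at infinity on each of the sections $y=\pm(x^2+a)$. As before, $S_0$ is bounded, so $S_1$ is rigid. The tensor
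\[
\Phi=(\theta_x+2\theta_y)^2+3p_x^2-(12x^2+4)p_y^2
\]
is regular on $\FF_2$ and invariant under $y\mapsto-y$. In the coordinates $x$ and $\eta=y-x^2-1$, it reads
\[
\Phi=(\theta_x+2\theta_\eta)^2+8p_\eta(\theta_\eta-\theta_x)+3p_x^2 .
\]
The exceptional curves on $\eta=0$ have rays $(-1,-1)$, $(-1,0)$, and $(-1,1)$. So $\Phi\in R_2(S_1)$ by \eqref{toric}. It is not a square at the origin, so $R(S_1)=\CC[\Phi]$ and $S_1=S_{E_6}$.

Its coefficients $x^2+3$, $4xy$, and $4y^2-12x^2-4$ have no common zero. In the chart $(n,w)=(1/x,x\eta)$, the coefficient of $p_np_w$ equals $8$ along $n=0$. We conclude by Lemma~\ref{blowup}.
\end{proof}

In Lemmas~\ref{D4} and~\ref{E6}, the square of the vector field on $S_0$ deforms, although the field itself does not. For $E_8$, every power of the field is obstructed by the second order.

\begin{Lem}\label{E8}
The tangent bundle of $S_{E_8}$ is not pseudo-effective.
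\end{Lem}

\begin{proof}
Put $u=y^2-x^3-ax$, and let $S_a$ be the blow-up of $\PP^2$ at eight consecutive points at infinity on the cubic $u=0$. Then $S_1=S_{E_8}$. By Proposition~\ref{Gm}, $S_0$ is bounded and $R(S_0)=\CC[\mu]$, where $\mu=2\theta_x+3\theta_y$. So $S_1$ is rigid, and it suffices to rule out a nonzero $s\in R_m(S_1)$.

Give $x,y,p_x,p_y$ the weights $2,3,-2,-3$. The tensor $s$ spans $R_m(S_1)$, so it is an eigenvector of $(x,y)\mapsto(-x,\sqrt{-1}\,y)$. Hence its weights are congruent modulo $4$. Rescaling gives a family of tensors $s_a$ on $S_a$, polynomial in $a$, and we may assume that $s_0=\mu^m$. Expand formally
\[
s_a^{2/m}=\mu^2+af_1+a^2f_2+\cdots,\qquad f_k=P_k/\mu^{j_k-2}.
\]
Here $P_k\in\CC[x,y,p_x,p_y]$ has weight $-4k$ and degree $j_k\ge2$ in $(p_x,p_y)$, with $j_k$ as small as possible.

At infinity we use the coordinates $n=x^{-1/2}$ and $u$, with $y\sim n^{-3}$. The cubic and the last two exceptional curves have the rays $(0,1)$, $(1,-2)$, and $(1,-1)$, independently of $a$. Call a series \emph{admissible} if it satisfies \eqref{toric} for these rays. Put $\rho=n^{-2}u^{-1}\theta_u$. For $a=0$ we have
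\[
\mu=6\theta_u-\theta_n,\qquad p_x=-\tfrac12n^2\theta_n-3n^{-2}\rho,\qquad p_y=2yn^2\rho,\qquad y^2=n^{-6}+u .
\]
We write $\mu$ and the $f_k$ in the new coordinates by these formulas. For general $a$, one must further substitute
\[
u\mapsto u+an^{-2},\qquad\theta_u\mapsto\theta_u+a\rho,\qquad\theta_n\mapsto\theta_n+2a\rho .
\]
This fixes $\rho$ and sends $\mu$ to $\mu+4a\rho$. After this substitution, each coefficient of $s_a$ in $a$ is admissible. Hence so is each coefficient of $s_a^{2/m}$, once its denominator is cleared, because $\mu$ is coprime to the three linear forms in \eqref{toric}.

\emph{Claim: if $f_1,\dots,f_{k-1}$ are polynomials, then $j_k\le2k$.} We may assume that $j=j_k>2$. Then $\mu\nmid P_k$, and $P_k$ is congruent modulo $\mu$ to an admissible series. Let $n^iu^eP(\theta_n,\theta_u)$ be the term of this series with $\mu\nmid P$ and $e$ least. Comparing weights gives $i=6e+4k$.

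On the covector $3y\,dx-2x\,dy$ we have $\mu=0$ and $\theta_u=-ux/y$. So the nonzero polynomial $P_k(x,y,3y,-2x)$, of weight $5j-4k$, is divisible by $(y^2-x^3)^{e+j}$. This gives $6e\le-j-4k$. On the other hand, admissibility gives
\[
j\ge-e+(2e-i)+(e-i)=-10e-8k\ge\tfrac53(j+4k)-8k .
\]
Thus $j\le2k$, as claimed.

\emph{First order.} By the claim, $f_1$ is a combination of $p_x^2$ and $X=xp_y^2=4n^{-4}\rho^2+4\rho\theta_u$. The series $f_1+8\mu\rho$ is admissible, so it has no term in $n^{-8}u^{-2}$. Hence $f_1=cU$, where
\[
U=p_x^2-\tfrac94X=\tfrac14n^4\theta_n^2+3\rho(\theta_n-3\theta_u).
\]
The coefficient of $n^{-2}u^{-1}$ must be divisible by $\theta_n-\theta_u$. This gives $40-6c=0$, so $c=20/3$.

\emph{Second order.} The coefficient of $a^2$ is now $f_2-4\rho^2+\frac{20}3n^4\theta_n\rho$, and its last term is admissible. So $\mu^2f_2-4\mu^2\rho^2$ is admissible. By the claim, $\mu^2f_2$ is a polynomial of degree $4$ and weight $-8$. It is therefore a combination of $U^2$, $UX$, $X^2$, and $yp_xp_y^3$.

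The coefficients of $n^{-16}u^{-4}$ and $n^{-10}u^{-3}$ must vanish, since they have degree $4$ and are divisible by $(\theta_n-\theta_u)^7$. They vanish for $U^2$. For the other three polynomials they are
\[
\bigl(0,\;12\theta_u^3(\theta_n-3\theta_u)\bigr),\qquad\bigl(16\theta_u^4,\;32\theta_u^4\bigr),\qquad\bigl(-24\theta_u^4,\;-4\theta_u^3(\theta_n+12\theta_u)\bigr),
\]
and these pairs are linearly independent. Hence $\mu^2f_2=c'U^2$. The coefficient of $n^{-4}u^{-2}$ is then
\[
\theta_u^2\bigl(9c'(\theta_n-3\theta_u)^2-4(6\theta_u-\theta_n)^2\bigr),
\]
and it must be divisible by $(\theta_n-\theta_u)^2$. Divisibility by $\theta_n-\theta_u$ forces $9c'=25$. The second factor is then $3(\theta_n-\theta_u)(7\theta_n-27\theta_u)$, a contradiction.
\end{proof}

Our proof of non-vanishing relies on the classification of weak del Pezzo surfaces, and it leaves the following question open. Does every smooth projective rational surface with pseudo-effective tangent bundle carry a nonzero symmetric tensor?

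\begin{thebibliography}{ELMNP}

\bibitem[BEHLV]{BEHLV} A. Beauville, A. Etesse, A. H\"oring, J. Liu, C. Voisin, \textit{Symmetric tensors on the intersection of two quadrics and Lagrangian fibration}, Moduli \textbf{1} (2024).

\bibitem[BL]{BL} A. Beauville, J. Liu, \textit{The algebra of symmetric tensors on smooth projective varieties}, arXiv:2309.12888.

\bibitem[Bou04]{Bou04} S. Boucksom, \textit{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 45--76.

\bibitem[BW79]{BW79} J. W. Bruce, C. T. C. Wall, \textit{On the classification of cubic surfaces}, J. London Math. Soc. (2) \textbf{19} (1979), 245--256.

\bibitem[CP]{CP} I. Cheltsov, Yu. Prokhorov, \textit{Del Pezzo surfaces with infinite automorphism groups}, arXiv:2007.14202.

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell, M. Schneider, \textit{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

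\bibitem[Dol12]{Dol12} I. Dolgachev, Classical algebraic geometry. A modern view, Cambridge University Press, 2012.

\bibitem[ELMNP]{ELMNP} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, M. Popa, \textit{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[HLS22]{HLS22} A. H\"oring, J. Liu, F. Shao, \textit{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 27--59.

\bibitem[JLZ]{JLZ} J. Jia, Y. Lee, G. Zhong, \textit{Smooth projective surfaces with pseudo-effective tangent bundles}, arXiv:2302.10077.

\bibitem[KK26]{KK26} H. Kim, J.-S. Kim, \textit{Bigness of tangent bundles of blow-ups of ruled surfaces}, arXiv:2607.03382.

\bibitem[KKL24]{KKL24} H. Kim, J.-S. Kim, Y. Lee, \textit{Positivity of the tangent bundle of rational surfaces with nef anticanonical divisor}, arXiv:2408.14411.

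\bibitem[KL]{KL} H. Kim, Y. Lee, \textit{Lagrangian fibration structure on the cotangent bundle of a del Pezzo surface of degree 4}, arXiv:2210.01317.

\bibitem[MS]{MS} G. Martin, C. Stadlmayr, \textit{Weak del Pezzo surfaces with global vector fields}, arXiv:2007.03665.

\bibitem[Nak04]{Nak04} N. Nakayama, Zariski-decomposition and abundance, MSJ Memoirs \textbf{14}, Mathematical Society of Japan, 2004.

\bibitem[Ye02]{Ye02} Q. Ye, \textit{On Gorenstein log del Pezzo surfaces}, Japan. J. Math. \textbf{28} (2002), 87--136.

\bibitem[Zha26]{Zha26} Q. Zhang, \textit{Positivity of tangent bundle of weak del Pezzo surfaces of degree 4}, arXiv:2604.09300.

\end{thebibliography}
\end{document}
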